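# Proof of re-entrant ordering of hard disks in an external laser field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hard disks at fixed packing fraction can order and then melt again as the amplitude of a one-dimensional periodic potential is raised. For every packing fraction $0.665\le\phi<\pi/4$ we construct a pattern of finitely many laser beams, whose profile is within $0.07$ of a cosine, with three regimes. The system is first a modulated liquid, then spontaneously doubles the period of the field, and is again a modulated liquid at all large amplitudes. For the pure two-beam potential we prove that the high-field liquid exists and extends beyond the density at which neighbouring rows first touch. All results hold in the thermodynamic limit, with no restriction on defects.

---

Light fringes can order a colloidal monolayer. Chowdhury, Ackerson and Clark [1] discovered this effect, laser induced freezing, using two interfering beams. Simulations by Chakrabarti *et al.* [2] and experiments by Wei *et al.* [3] then indicated that a stronger field melts the layer again. Wei *et al.* traced this to the loss of contact between neighbouring rows. Frey, Nelson and Radzihovsky [4] described the re-entrance through dislocation unbinding. They also predicted a locked smectic, which breaks translation symmetry across the fringes and was later observed [5].

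For hard disks, Chaudhuri, Sood and Krishnamurthy [6] simulated 900 particles and found re-entrance for $\phi$ between about $0.667$ and $0.688$. Strepp *et al.* [7] found it at somewhat higher densities using finite-size scaling, and Bürzle and Nielaba [8] found a re-entrant smectic. The phase boundary has since been estimated by numerical renormalization [9] and by an approximate pressure balance [10]. All this evidence rests on finite samples or on approximations.

Rigorous results are few. Without a field, translation symmetry is never broken [11], and uniqueness of the equilibrium state has been proved only at low density [12]. Order has been proved for disks constrained to stay near a lattice [13], and a phase transition in the hyperbolic plane [14]. We know of no proof of a re-entrant transition for hard disks in any field.

In this paper we give such a proof. The fringe profile is specially chosen, and the ordered phase has the symmetry of the locked smectic. For the exact cosine of [6] we prove the high-field half of the phase diagram only.

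We take the disk diameter and $k_BT$ as units. Two disks whose heights differ by $u$ must be at least $b(u)=\sqrt{(1-u^2)_+}$ apart horizontally. The external potential is $VU(y)$, where $U$ is bounded, even and of period $d>1/2$. *Strip* $j$ is the set $|y-jd|\le d/2$, and heights within a strip are measured from its centre. We write the activity as
$$\zeta(y)=ze^{-VU(y)}=Mf(y),$$
where $f$ is a probability density on one period. A *cell* is a unit length of a strip. Whatever lies outside it, a cell is empty with probability at least $e^{-M}$.

Let $p$ be the limit of $\log Z$ per cell. It is convex in $\log M$, and the number of disks per cell in any periodic Gibbs state is a subgradient [15]. Fixing the packing fraction $\phi$ means choosing $M$ so that
$$\nu=4\phi d/\pi$$
is a subgradient. We shall use three elementary properties.

1. $|p[\zeta]-p[\zeta']|\le\int|\zeta-\zeta'|$ over one period, because $\delta\log Z/\delta\zeta$ is an insertion probability. In particular $p\le M$.
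2. $p$ is strictly convex in $\log M$. To see this, select every third cell of every third strip and condition on all the others. The selected cells are then independent. With probability at least $e^{-14M}$, the 14 cells around a selected cell are empty. That cell then holds no disk with probability at least $e^{-M}$, and one disk with probability at least $Me^{-M}$. So the variance of the particle number is extensive.
3. If $\zeta$ has a fixed shape supported near the strip centres, $p$ is continuous in $d$. Indeed, finite-box pressures are continuous and converge uniformly.

We call the system a **modulated liquid** if its Gibbs state is unique and has exponentially decaying correlations. The order parameter $\rho_d=\langle N^{-1}|\sum_k e^{i\mathbf q\cdot\mathbf r_k}|\rangle$ of [6], for which $q_x\ne0$, is then $O(N^{-1/2})$ in a large square.

We call the system **period-doubled** if it has a Gibbs state of packing fraction $\phi$, invariant under horizontal translations and under $y\to y+2d$, in which even and odd strips have different densities. The translate of this state by $d$ is a second Gibbs state.

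**Theorem 1.** *Let $0.665\le\phi<\pi/4$. There are a period $d$, an even trigonometric polynomial $U$ with*
$$\max_y|U(y)+\cos(2\pi y/d)|<0.07,$$
*and amplitudes $0<V_1<V_2<V_3<V_4<V_5$ such that, at packing fraction $\phi$, the system is*

- *a modulated liquid for $V_1\le V\le V_2$;*
- *period-doubled for $V_3\le V\le V_4$;*
- *a modulated liquid for all $V\ge V_5$.*

By the Fejér–Riesz theorem, such a $U$ is a constant minus the intensity of finitely many coherent plane waves.

**Theorem 2.** *Let $U=-\cos(2\pi y/d)$ and $\nu_0<1$. There is $d_0<1$ such that, for each $d\ge d_0$ and all sufficiently large $V$, the system is a modulated liquid for every $\nu\le\nu_0$.*

In the commensurate geometry of [6], $\nu=\sqrt3/(2d)$ and $\phi=\pi\sqrt3/(8d^2)$. Straight rows first touch at $d=1$, where $\phi\approx0.6802$. Theorem 2 with $\nu_0=0.92$ gives a high-field liquid up to and strictly beyond this value. If instead we fix $d=1$, it gives a high-field liquid for every $\phi<\pi/4$. This includes densities above $0.72$, where simulations find free disks to be solid [16].

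We begin with the strong-field limit, in which the rows lose contact. The coupling between strips is measured by
$$I=2\sum_{k=1,2}\iint\zeta(y)\zeta(y')\,b(kd+y'-y)\,dy\,dy'.$$

**Lemma 1.** *If $I\le10^{-10}e^{-8M}$, the system is a modulated liquid.*

*Proof.* We verify the Dobrushin–Shlosman condition [17]. Take a box of $n\times n$ cells with $n=\lceil160e^{2M}\rceil$. At most $6n+8$ outside cells interact with it. Consider two boundary conditions that differ in one of these cells.

First drop all constraints between disks of the box that lie in different strips. The strips are then independent, and the change of boundary condition affects at most three columns of five strips. In each such strip, sample the three columns independently in the two copies. Continue outwards on each side until a cell is empty in both copies, which has probability at least $e^{-2M}$ at each step. Beyond these empty cells the two laws agree. The expected number of differing cells is therefore at most $5(3+2e^{2M})\le25e^{2M}$.

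Densities never exceed $\zeta$, so a dropped constraint is violated with probability at most $n^2I$. Restoring the constraints thus changes each law by at most $n^2I$ in total variation. The true laws can be coupled with at most $25e^{2M}+2n^4I\le26e^{2M}$ differing cells on average, and
$$(6n+8)\,26e^{2M}<n^2 .$$

Now take a square of cells of radius $R$ with two arbitrary boundary conditions. Resample every $n\times n$ box inside it at rate one. Couple the two copies as above, changing one boundary cell at a time. Let $\Delta$ be the sum of $e^{-a|v|}$ over the differing cells $v$. A disagreement away from the edge is removed at rate $n^2$ and creates others at a smaller rate. For small $a>0$ there is therefore $c>0$ with
$$\frac{d}{dt}\langle\Delta\rangle\le-c\langle\Delta\rangle+O(Re^{-aR}).$$
Both finite-volume Gibbs measures are stationary, so they can be coupled with $\langle\Delta\rangle=O(Re^{-aR})$. This gives uniqueness and exponential decay. ∎

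To work at fixed density we need a bound on $M$.

**Lemma 2.** *Suppose there is a periodic array of $\nu'>\nu$ disks per cell that never overlap while each ranges independently over a horizontal window of length $\eta\le1$ and a set of heights of $f$-measure at least $1/3$. Then*
$$\log M\le\frac{1+\nu'\log(3/\eta)}{\nu'-\nu}.$$

*Proof.* The array gives $p(M)\ge\nu'\log(M\eta/3)$. For $M>1$, convexity gives $\nu\log M\ge p(M)-p(1)\ge p(M)-1$. ∎

*Proof of Theorem 2.* Let $d\ge0.95$, and choose $\eta\le0.1$ with $1/(1+\eta)>\nu_0$. In each strip place windows of length $\eta$ at spacing $1+\eta$, with heights $|y|\le1/40$. Shift alternate strips by half a spacing. Disks in adjacent strips are then at least $0.45$ apart horizontally and $0.9$ apart vertically, so they do not overlap.

As $V\to\infty$, $f$ concentrates at $0$. Lemma 2 gives $M\le M_0(\nu_0)$ for large $V$, and $I/M^2\to2b(d)$. Choose $d_0\in[0.95,1)$ with $2M_0^2b(d_0)<10^{-10}e^{-8M_0}$ and apply Lemma 1. ∎

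We turn to the ordered phase. A compressed row can be straight, or it can buckle into a zigzag between heights $\pm h$ (buckled rows on such substrates were simulated in [18]). We arrange that the zigzag is slightly preferred, and that it touches a neighbouring zigzag but not a neighbouring straight row. The two kinds of row then alternate.

Fix $0<h<0.1$. The spacings of the straight row and the zigzag are
$$a_0=1,\qquad a_1=\alpha=\sqrt{1-4h^2}.$$
For a large parameter $P$, which plays the role of the pressure along a row, put
$$\ell=P^3,\qquad w=P^{-5},\qquad E_0=[-w,w],\qquad E_\pm=\pm h+E_0 .$$
We call $E_0$ and $E_\pm$ the *stripes*. For a further parameter $T$, consider even activities satisfying
$$
\begin{gathered}
\int_{E_0}\zeta=Pe^{P+t_0/\ell},\qquad \int_{E_\pm}\zeta=Pe^{\alpha P+t_1/\ell},\qquad \int_{\text{rest of period}}\zeta\le e^{-3P},\\
t_0,t_1\in[T,4T],\qquad |t_0-t_1|\le1 .
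\end{gathered}\tag{1}
$$

**Proposition.** *Fix a closed interval $D\subset(1+h,1+2h)$ and $0<\varepsilon<0.1$. Take $T$ large enough, and then $P$ large enough. For all $d\in D$ and all $\zeta$ satisfying (1), there is a Gibbs state, invariant under horizontal translations and under $y\to y+2d$, whose number of disks per cell is within $4\varepsilon$ of $1$ in even strips and within $4\varepsilon$ of $1/\alpha$ in odd strips.*

Below, $o(1)$ refers to $P\to\infty$ at fixed $T$, uniformly in $d$, $\zeta$ and the positions of the disks.

Order the disks of a strip by $x$, and call two consecutive disks a *bond*. On a stripe, let $m(y)$ be the total activity of that stripe. Elsewhere put $m(y)=e^{-3P}$. Give a bond from $r=(x,y)$ to $r'=(x',y')$ the weight
$$k(r,dr')=\sqrt{m(y)m(y')}\;e^{-P(x'-x)}\,\mathbf 1\{x'-x\ge b(y-y')\}\,dr',\qquad dr'=dx'\,\frac{\zeta(y')\,dy'}{m(y')}.\tag{2}$$
The product of these weights along a strip is the Gibbs weight with the constraints between consecutive disks, up to factors involving only the first and last disks.

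A bond is *regular of type 0* if both ends lie in $E_0$ and $x'-x\le a_0+\varepsilon$. It is *regular of type 1* if its ends lie in opposite side stripes and $x'-x\le a_1+\varepsilon$. A regular bond of type $s$ has weight
$$e^{t_s/\ell}\,Pe^{-P(x'-x-a_s)}\,dr',\qquad\text{and}\quad |b(y-y')-a_s|\le w .\tag{3}$$

From any starting point, the total weight of all irregular bonds is exponentially small in $P$. Up to bounded factors, the four cases contribute as follows.

| Irregular bond | Weight |
|---|---|
| between $E_0$ and $E_\pm$ | $\exp\{-P[\sqrt{1-h^2}-(1+\alpha)/2]\}$ |
| within one side stripe | $e^{-P(1-\alpha)}$ |
| correct stripes, but too long | $e^{-\varepsilon P}$ |
| an end outside the stripes | at most $e^{-P}$ |

The first exponent is negative because concavity gives $\sqrt{1-h^2}\ge(3+\alpha)/4$.

Cut the strips into *blocks* of length $\ell$, indexed by $\mathbb Z^2$. Since $d<1.2$, an area count shows that a block holds at most $3\ell$ disks. A *crossing* of a block is the chain of bonds from the first disk beyond its left edge to the first disk beyond its right edge. Call a crossing *regular* if it starts within $1.1$ of the left edge and has only regular bonds.

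**Lemma 3.** *Fix the starting disks, and let $n_0=1$, $n_1=2$.*

*(a) For $P^{5/2}\le x\le\ell$, chains of regular bonds of type $s$ that end at horizontal distance $x$, in a prescribed stripe of that type, have total weight*
$$(1+o(1))\,\frac{e^{t_sx/(a_s\ell)}}{n_sa_s}\,dr' .$$

*(b) Regular crossings of type $s$ have total weight $(1+o(1))e^{t_s/a_s}$.*

*(c) Pairs of regular crossings of type 1 of two vertically adjacent blocks, with no overlap between them, have total weight $o(1)$.*

*Proof.* Only chains of $n\le2\ell$ bonds occur. Fix their heights. By (3), the weight is $e^{nt_s/\ell}(1+O(1/P))$ times the law of $n$ independent steps, each equal to a contact distance plus an exponential variable of mean $1/P$. Removing the upper bound on the step length changes probabilities and densities by exponentially small amounts. The total length has mean $n(a_s+1/P)+O(P^{-2})$ and standard deviation $\sqrt n/P$. The law of large numbers gives (b).

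For (a), only $n\in[x/2,2x]$ contribute. For these $n$ the standard deviation tends to infinity and is $o(x)$. We use the local limit theorem [19]: the standardized gamma density $\psi_n$ and the normal density $\psi$ satisfy $\sup_u(1+u^2)|\psi_n(u)-\psi(u)|\to0$. The sum over $n$ is then a Riemann sum for a Gaussian integral, dominated by $n=(1+o(1))x/a_s$. This gives the factor $e^{t_sx/(a_s\ell)}/a_s$. For $s=1$ the final stripe fixes the parity of $n$, which halves the sum.

For (c), divide each bond weight by $e^{t_1/\ell+Pw}$, at a total cost $e^{O(T)}$. The two crossings become independent Markov chains with killing. Choose $\eta>0$ with $\eta^2+(d-2h+2w)^2<1$ for all $d\in D$ and all large $P$. Place windows of length $\eta$ at spacing $2P^{5/2}$ along the blocks.

Condition on a chain up to its first disk beyond one window. By the computation for (a), it places a disk in the next window, in the stripe facing the other chain, with probability at least $\eta/3$. If both chains do so, they overlap. The probability of no overlap is thus at most $(1-\eta^2/9)^{\sqrt P/3}=o(1)$. ∎

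*Proof of the Proposition.* The rows can slide, so a fixed boundary condition remembers their positions. We first remove this memory exactly, and then use a Peierls argument.

*Labels.* A block is *pure of type $s$* if its horizontal extent is covered by bonds and every bond meeting it is regular of type $s$. Let $r,r'$ be the first and last disks of a pure block. By Lemma 3(a), integrating out the disks between them gives $G_s(r,r')\,dr'$, where
$$G_s=(1+o(1))g_s,\qquad g_s=\frac{e^{t_s/a_s}}{n_sa_s}.$$
Choose $\theta=o(1)$ such that $(1-\theta)g_s/G_s\in[1-3\theta,1]$ always. Given the disks, label each pure block $s$ with this probability, independently. Label every other block $*$. A block labelled $s$ now has the *constant* internal weight $(1-\theta)g_s$.

The two ground patterns are $\sigma^+$, with label 0 in even strips and 1 in odd strips, and its vertical translate $\sigma^-$. A block is *correct* if the labels of the $3\times3$ square around it agree with one of these patterns. Otherwise it is *faulty*. A *contour* $\gamma$ is a connected component of the faulty blocks, together with their labels. Blocks touching at a corner count as adjacent.

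Take a large free rectangle, and condition on the pattern $\sigma^+$ in a frame three blocks thick just inside its boundary. This conditioning involves only disks near the frame, so the Gibbs equations hold in the interior.

*Factorization.* A disk in a correct block cannot touch a disk of another strip, because $d-h-2w>1$. In its own strip it can touch only its two neighbours, because $2(\alpha-w)>1$. So every constraint not included in (2) involves only equal or adjacent faulty blocks.

Integrate out the interiors of the correct blocks. Their weights are constants, so the integral splits at each of them. In particular, the middle layer of the frame separates the inside from the outside.

The bond joining two adjacent correct blocks, integrated over both its ends, gives a constant $J_s=(1+o(1))n_sa_s$. Put
$$\lambda_s=(1-\theta)g_sJ_s=(1+o(1))e^{t_s/a_s},\qquad \lambda_*=\lambda_0 .$$
With $c=1/\alpha-1$, condition (1) gives
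$$cT-2\le\log(\lambda_1/\lambda_0)\le4T.\tag{4}$$
We take $cT>2$.

A contour consists of maximal horizontal runs of faulty blocks. Each run is flanked by correct blocks, with labels $s$ and $s'$ say. Let $Q(\gamma)$ be the joint integral over these runs, including the nearest disk of each flanking block, with the labels prescribed.

Extract a factor $\lambda_{\sigma(v)}$ from every block $v$, and share it equally between the two vertical pairs containing $v$. A pair containing a correct block receives $\sqrt{\lambda_0\lambda_1}$. Hence the probability of a label configuration is proportional to $\prod_\gamma K(\gamma)$, where
$$K(\gamma)=\frac{Q(\gamma)}{\prod_{\rm runs}\sqrt{J_sJ_{s'}}\;\prod_{v\in\gamma}\lambda_{\sigma(v)}}\;\prod_{\text{vertical pairs }uv\subset\gamma}\sqrt{\frac{\lambda_{\sigma(u)}\lambda_{\sigma(v)}}{\lambda_0\lambda_1}} .\tag{5}$$
These weights are nonnegative and invariant under translations of $\mathbb Z^2$.

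*The contour bound.* Put $\delta=e^{-16T}$. A bond meets at most $2+(x'-x)/\ell$ blocks. Multiply the weight of every irregular bond by $\delta^{-2-(x'-x)/\ell}$. In return we may extract a factor $\delta$ for every impure block. A pure block labelled $*$ already carries a factor at most $3\theta\le\delta$.

For large $P$ the irregular bonds remain exponentially rare, so the total modified weight of one step is at most $1+5T/\ell$. Any crossing has at most $3\ell$ steps, so its total weight is at most $e^{15T}$.

Among the vertical pairs labelled $(1,1)$, select at least half that are mutually disjoint. Discard all constraints beyond (2), except those between the two blocks of a selected pair and the bound of $3\ell$ disks per block. Integrate column by column from right to left. The following bounds hold uniformly in the entering disks:

- a block labelled $*$ gives at most $\delta e^{15T}=e^{-T}$;
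- a block labelled $s$ gives at most $2\lambda_s$, by Lemma 3(b);
- a selected pair gives at most $\delta^2\lambda_1^2$, by Lemma 3(c);
- the bond entering a run gives $J_s\le2\sqrt{J_sJ_{s'}}$.

Now use (4) in (5). Each $*$ contributes at most $e^{-T}$. Each vertical pair $(1,1)$ contributes at most $\delta e^{2T}$. Each vertical pair $(0,0)$ contributes at most $e^{1-cT/2}$, which is the largest of these three numbers. All other vertical pairs contribute at most 1.

Horizontally adjacent pure blocks share a bond, so they have the same type. The $3\times3$ square around a faulty block therefore contains a $*$ or a vertical pair of equal labels. This defect belongs to the same contour, and it lies in at most nine such squares. Hence
$$K(\gamma)\le\kappa^{|\gamma|},\qquad \kappa=4e^{(1-cT/2)/9},\tag{6}$$
and $\kappa$ is as small as we wish when $T$ is large.

*The Peierls argument.* We use the standard contour representation [20]. The correct blocks bordering one component of the complement of $\gamma$ follow a single pattern. The exterior pattern is the sign of $\gamma$.

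Let $Z^\pm(\Lambda)$ be the sum of $\prod K$ over label configurations with exterior pattern $\sigma^\pm$ and all contours in $\Lambda$. For a contour of sign $\pm$, let ${\rm Int}\,\gamma$ consist of the blocks that lie in its holes of the opposite pattern and are not adjacent to $\gamma$. Then $Z^\pm(\Lambda)$ is the sum, over families of mutually non-adjacent contours of sign $\pm$ in $\Lambda$, of the product of the weights
$$K^\pm(\gamma)=K(\gamma)\,\frac{Z^\mp({\rm Int}\,\gamma)}{Z^\pm({\rm Int}\,\gamma)} .$$

We claim that $K^\pm(\gamma)\le(e^8\kappa)^{|\gamma|}$, and argue by induction on the diameter. At most $C^n$ contours of size $n$ contain or surround a given block, with $C$ an absolute constant. For small $\kappa$, the claimed bounds therefore sum to at most $\varepsilon$ over those contours.

Put $\Lambda={\rm Int}\,\gamma$ and $\mathbf e=(0,1)$. Translation by $\mathbf e$ exchanges the two patterns, so $Z^\mp(\Lambda)=Z^\pm(\Lambda+\mathbf e)$. The set $(\Lambda+\mathbf e)\setminus\Lambda$ consists of blocks adjacent to $\gamma$, and so has at most $8|\gamma|$ elements. Contours in $\Lambda+\mathbf e$ have smaller diameter than $\gamma$. By positivity and the induction hypothesis,
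$$Z^\pm(\Lambda+\mathbf e)\le Z^\pm(\Lambda)\prod_{\gamma'\subset\Lambda+\mathbf e,\ \gamma'\not\subset\Lambda}\bigl(1+K^\pm(\gamma')\bigr)\le e^{8|\gamma|}Z^\pm(\Lambda).$$
With (6), this proves the claim.

The probability that $\gamma$ is an external contour is at most $K^+(\gamma)$. So each block has its $\sigma^+$ label with probability at least $1-\varepsilon$, uniformly in the rectangle. A block labelled $s$ holds $1/a_s$ disks per unit length, to within $2\varepsilon$. Any block holds between 0 and 3 per unit length. The mean is therefore within $4\varepsilon$ of $1/a_s$.

Take a subsequential infinite-volume limit, and average it over horizontal translations and even vertical translations. This is the required state. ∎

It remains to obtain all three regimes from one profile at one packing fraction. We shall reshape the bottom of the cosine so that the disks move outwards to heights $\pm h$ at intermediate amplitude, and are drawn inwards again at large amplitude.

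*Proof of Theorem 1.*

*Geometry.* Put $\nu_h=(1+1/\alpha)/2$. The function $\pi\nu_h/[4(1+2h)]$ decreases from $\pi/4$ at $h=0$ to $0.661\ldots$ at $h=0.1$. Choose $h<0.1$ slightly above the point where it equals $\phi$. Then $d_h=\pi\nu_h/(4\phi)$ is slightly below $1+2h$.

Since $1/\alpha>\nu_h$, we can find $0<g'<g<h$ and a short closed interval $D$ centred at $d_h$ such that, for all $d\in D$,
$$1+h<d<1+2h,\qquad h<\frac d{12},\qquad 1+2g<d,\qquad \nu=\frac{4\phi d}{\pi}<\frac1{\sqrt{1-4g'^2}} .$$

*A condition for the liquid.* Let $F=\{g'\le|y|\le g\}$. Disks with heights in $F$ cannot touch across strips, so $I\le4M^2f(F^c)$. If $f(F)\ge2/3$, apply Lemma 2 to a zigzag that alternates between the two halves of $F$, with spacing $\sqrt{1-4g'^2}+\eta$ and $\eta$ small. This bounds $M$. By Lemma 1 there is $\varepsilon_0>0$, independent of $d\in D$, such that
$$f(F^c)\le\varepsilon_0\quad\Longrightarrow\quad\text{modulated liquid at packing fraction }\phi.\tag{7}$$

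*A condition for order.* Choose $\varepsilon<(1/\alpha-1)/8$ so small that the values of $4\phi d/\pi$ at the two ends of $D$ differ from $\nu_h$ by more than $4\varepsilon$. Take $T$ and $P$ from the Proposition. Take $P$ so large that the stripes are disjoint from $F$, that $h+w<d/12$ on $D$, and that $3w\le\varepsilon_0|F|e^{-2}/4$.

Let $S$ be the union of an interval of length $w$ centred at $0$ and two intervals of length $we^{-(1-\alpha)P}$ centred at $\pm h$. Let $f_S$ be the uniform density on $S$, and write
$$M=P(e^P+2e^{\alpha P})\,e^{t/\ell}.$$
For $f=f_S$ and $t\in[T,4T]$, condition (1) holds with $t_0=t_1=t$.

By the Proposition, the slope of the chord of $p$ against $\log M$ over $t\in[2T,3T]$ is within $4\varepsilon$ of $\nu_h$. By property 3 it is continuous in $d$. So for some $d\in D$ it equals $\nu=4\phi d/\pi$. Fix this $d$.

By property 2, the chord over $[3T/2,2T]$ has slope below $\nu$, and the chord over $[3T,7T/2]$ has slope above $\nu$. By property 1, both inequalities persist for even $f$ with $\|f-f_S\|_1\le\varepsilon_1$, if $\varepsilon_1$ is small. The value of $t$ corresponding to $\phi$ then lies in $[3T/2,7T/2]$. After reducing $\varepsilon_1$, condition (1) holds on a neighbourhood of this interval.

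Approach that value of $t$ from either side through points where $p$ is differentiable. The states of the Proposition have limits whose densities are the left and right derivatives of $p$. A mixture of these limits has density exactly $\nu$, and its odd strips are still denser than its even strips. Thus
$$\|f-f_S\|_1\le\varepsilon_1\quad\Longrightarrow\quad\text{period-doubled at packing fraction }\phi.\tag{8}$$

*The profile.* Make the following choices in order:

- $L\ge1$ with $de^{-L}\le\varepsilon_0|F|e^{-2}/4$;
- $v_3>2$ with $de^{-v_3}\le\varepsilon_1|S|/16$;
- a symmetric pair $F'$ of closed intervals in the interior of $F$, with $0<|F'|e^{2v_3}\le\varepsilon_1|S|/16$.

Let $\chi$ equal $-1$ on $F'$, $0$ on $S$, $1$ on $F\setminus F'$, and $L$ elsewhere. Put
$$B(y)=\Bigl(\tfrac{\sqrt3}{2}-\cos\tfrac{2\pi y}{d}\Bigr)_+,\qquad W=\chi+B/\lambda,\qquad\lambda=10^{-3}/L .$$
The function $B$ is nonnegative and vanishes on $S\cup F$. Consider $f\propto e^{-vW}$.

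For $1\le v\le2$, the integral of $e^{-vW}$ over $F$ is at least $|F|e^{-2}$. Over $F^c$ it is at most $3w+de^{-L}$. So $f(F^c)\le\varepsilon_0/2$.

For $v_3\le v\le2v_3$, the integral outside $S$ is at most $\varepsilon_1|S|/8$. So $\|f-f_S\|_1\le\varepsilon_1/2$.

Now replace $W$ by its Fejér mean $W_N$. These means are even trigonometric polynomials, are uniformly bounded, and converge to $W$ almost everywhere. For large $N$, (7) therefore applies throughout $1\le v\le2$, and (8) throughout $v_3\le v\le2v_3$.

For large $N$ we also have $W_N\ge-1/3$ outside $F$, and $W_N\le-2/3$ on the middle halves of the intervals $F'$. Hence
$$f(F^c)\le 2d\,e^{-v/3}/|F'|\qquad\text{for every }v>0 .$$
So (7) applies for all $v$ beyond some $v_5>2v_3$.

Finally put $U=\lambda W_N+\text{const}$ and $V=v/\lambda$. The function $B+\cos(2\pi y/d)$ takes values in $[\sqrt3/2,1]$, and Fejér averaging preserves bounds. With the best constant,
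$$\max_y|U+\cos(2\pi y/d)|\le\tfrac12\Bigl(1-\tfrac{\sqrt3}2\Bigr)+10^{-3}+O(1/N)<0.07 .\qquad∎$$

For example, at the packing fraction $\phi=0.675$ examined in [6], the construction has $h\approx0.086$ and $d\approx1.17$. In the middle regime, straight and zigzag rows alternate. In the last regime the field has pulled the disks inwards, so that adjacent rows lose contact. This is the mechanism proposed in [3].

In conclusion, hard-core exclusion and a field modulated in one direction suffice for a re-entrant transition in the thermodynamic limit. It occurs, for a suitable profile, at every packing fraction in the window reported in [6] and at all higher ones below $\pi/4$.

The theorems have definite limits. In Theorem 1 the period is not the commensurate one of [6], and the amplitudes and the number of beams are very large. The closeness of $U$ to a cosine therefore implies nothing about the cosine itself. We have not located the transitions between the three regimes. In Theorem 2 the extension beyond contact is tiny, whereas simulations place the high-field boundary at $0.688$ [6] or about $0.71$ [7]. The existence of the triangular floating solid for two beams remains unproved here.

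## Acknowledgements

Besides the methods cited above, the proof uses the transfer description of single-file disks [21], the splitting technique for Markov chains [22], and coarse-graining on a mesoscopic length, as in work on long rods and sliding squares [23].
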